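\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ups}{\upsilon}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\toY}{\rightsquigarrow}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
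\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Orbits of $k$-lattices via mixing]{Orbits of $k$-lattices under
lattices in $\SO(n,1)$:\\ a short proof from mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bersudsky and Shah found the limiting distribution, along norm balls, of
every orbit of a lattice in $\SO(n,1)$ on the space of pairs of orthogonal
discrete subgroups of $\R^{n+1}$ modulo scaling. Their proof rests on
Ratner's measure classification and on equidistribution theorems of Shah and
of L.~Yang. We give a short proof, for all dimensions, ranks, norms and
starting points, whose only input from homogeneous dynamics is mixing. It
also shows that all non-special orbits have the same limit.
\end{abstract}

\maketitle
\tableofcontents

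\section{Introduction}

Discrete subgroups of a fixed rank in Euclidean space, taken up to scaling,
form a bundle over a Grassmannian whose fibres are spaces of unimodular
lattices. The distribution of integral points of this bundle is a classical
subject; see \cite{Schmidt,AES}. Its dynamics combines two behaviours: a
large matrix contracts the base and mixes the fibres.

Sargent and Shapira \cite{SS} studied random walks on the space of
$2$-lattices in $\R^3$. They conjectured that the lattices
$v^\perp\cap\Z^3$, with $v$ an integer point of the hyperboloid $2xz-y^2=1$,
have dense shapes. Stationary measures on more general bundles were later
analysed in \cite{GLS}. Bersudsky and Shah \cite{BS} deduced the conjecture
from a theorem describing all orbits of a lattice in $\SO(n,1)$ on pairs of
orthogonal lattices; they also report an earlier, unpublished solution of the
conjecture by Bader and Shapira. The proof in \cite{BS} uses Ratner's measure
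classification \cite{Ratner91} for $n\ge3$. For $n=2$ it uses theorems of Shah
\cite{Shah} and L.~Yang \cite{Yang}, which are built on Ratner's. Recently
Bersudsky, Kim and Lim \cite{BKL} treated all irreducible representations of
$\SL(2,\R)$. Their setting meets that of \cite{BS} when $n=2$, and they too
invoke a general equidistribution theorem for expanding curves.

Here we prove all the main results of \cite{BS} without any of these
theorems. We use mixing, its standard consequence that expanding horospheres
equidistribute, and basic ergodic theory.

\subsection*{Definitions and results}
Let $n\ge2$, let $q=x_1^2+\dots+x_n^2-x_{n+1}^2$, and let
$G=\SO(q)^\circ$. Let $K=\SO(n)\subset G$, with Haar probability measure
$dk$. Fix a lattice $\Ga\subset G$ and any norm on $M_{n+1}(\R)$. For
$L\subset G$ put $L_T=\{g\in L:\|g\|\le T\}$.

Fix $r,r'\ge1$ with $r+r'=n+1$. Let $X$ be the space of pairs
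$([\La],[\La'])$ of homothety classes of $q$-orthogonal discrete subgroups of
$\R^{n+1}$ of ranks $r$ and $r'$. The group $G$ acts linearly on both
members. In \cite{BS} the two subgroups are orthogonal for the Euclidean
product, and $g$ acts on the second by $(g^\top)^{-1}$. Applying
$\mathsf J=\diag(1,\dots,1,-1)$ to the second subgroup identifies the two
$G$-spaces, because $(g^\top)^{-1}=\mathsf Jg\mathsf J$.

Identify $\R^{n-1}$ with the span of $e_2,\dots,e_n$, and put
$v^+=e_1+e_{n+1}$ and $v^-=\frac12(e_{n+1}-e_1)$. The subgroups $A=\{a_s\}$
and $U=\{u(x)\}$ of $G$ are given, for $s\in\R$ and $x,v\in\R^{n-1}$, by
\begin{gather*}
a_sv^\pm=e^{\pm s}v^\pm,\qquad a_sv=v,\\
u(x)v^+=v^+,\qquad u(x)v=v+\langle x,v\rangle v^+,\qquad
u(x)v^-=v^-+x+\tfrac12|x|^2v^+ .
\end{gather*}
Let $X_r=\PGL(r,\R)/\PGL(r,\Z)$ be the space of homothety classes of lattices
in $\R^r$, with invariant probability measure $\mu_r$. For a subspace
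$W\subset\R^{n-1}$ of dimension $r-1$, let
\[
X_W=\{([\La],[\La'])\in X:\ \La\subset\R v^+\oplus W,\ \
\La'\subset\R v^+\oplus W^\perp\}\cong X_r\times X_{r'},
\]
and let $\mu_W$ be the measure $\mu_r\otimes\mu_{r'}$ on it. Finally, put
$a_\infty=\lim_{s\to\infty}e^{-s}a_s=\frac12v^+(v^+)^\top$ and
\[
w(k)=c\int_K\|ka_\infty k'\|^{1-n}\,dk',\qquad
\text{with $c$ chosen so that }\int_Kw(k)\,dk=1.
\]
The stabilizer $M\cong\SO(n-1)$ of $v^+$ in $K$ permutes the subspaces $W$
transitively, and $w$ is right $M$-invariant. So the measure
\[
\nu=\int_K(k_*\mu_W)\,w(k)\,dk
\]
does not depend on $W$.

\subsection*{Non-special orbits}
The special points are described in Definition~\ref{def:special}. They occur
only for $n=2$, and only among lattices on whose span $q$ is degenerate.

\begin{theorem}[Bersudsky--Shah]\label{thm:main}
If $z\in X$ is not $\Ga$-special, then for every $f\in C_c(X)$,
\[
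\lim_{T\to\infty}\frac1{\#\Ga_T}\sum_{\ga\in\Ga_T}f(\ga z)=\nu(f).
\]
\end{theorem}

The Sargent--Shapira conjecture follows as in \cite{BS}. An orthogonal change
of variables takes $y^2-2xz$ to $q$. The integral matrices in the identity
component of the orthogonal group of this form make up a lattice, which
permutes the groups $v^\perp\cap\Z^3$ of the conjecture. The plane
$(1,1,1)^\perp$ is nondegenerate, so Theorem~\ref{thm:main} applies, and the
image of $\nu$ in the space of shapes has full support.

\subsection*{Special orbits in $\R^3$}
Let $n=2$. A pair is determined by its member of rank two, so we regard $X$
as the space of $2$-lattices and take $r=2$, $W=\R e_2$. The basis
$(v^+,e_2)$ identifies $X_W$ with $X_2$. In any dimension, write
\[
\delta_s=\begin{pmatrix}e^s&0\\0&I\end{pmatrix},\qquad
\ups(x)=\begin{pmatrix}1&x\\0&I\end{pmatrix}.
\]
Let $\rho:G\to\PSL(2,\R)\subset\PGL(2,\R)$ be the isomorphism with
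$\rho(a_s)=\delta_s$ and $\rho(u(t))=\ups(t)$. The subgroup $AU$ preserves
$X_W=X_2$ and acts on it through $\rho$. Every point of $X$ with degenerate
span can be written uniquely as $k_0y$ with $k_0\in K$ and $y\in X_2$.

\begin{definition}\label{def:special}
The point $z=k_0y$ is \emph{$\Ga$-special} if the orbit
$\rho(k_0^{-1}\Ga k_0)y\subset X_2$ is finite.
\end{definition}

\begin{theorem}[Bersudsky--Shah]\label{thm:special}
Let $z=k_0y$ be $\Ga$-special, with
$\rho(k_0^{-1}\Ga k_0)y=\{y_1,\dots,y_m\}$. Then for every $f\in C_c(X)$,
\[
\lim_{T\to\infty}\frac1{\#\Ga_T}\sum_{\ga\in\Ga_T}f(\ga z)
=\frac1m\sum_{i=1}^m\int_Kf\bigl(k\cdot\rho(k^{-1}k_0)y_i\bigr)\,w(k)\,dk.
\]
\end{theorem}

Together these are Theorems 1.1, 1.2 and 1.8 of \cite{BS}. There the density
is given by several formulas involving the starting point. We check in
Section~\ref{sec:density} that they all equal $w$, after a small correction
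to the formula for $r=1$.

\subsection*{The proof and its sources}
As in \cite{BS}, we unfold the sum and then identify a unipotent-invariant
limit measure on $G/\Ga\times X$. There are four simplifications.
\begin{enumerate}
\item We use the coordinates $G=KAU$ for every starting point. The volume
estimates become one application of dominated convergence.
\item We view vectors as quadratic polynomials. One computation then describes
$a_su(x)z$, whatever the signature of $z$.
\item For $2\le r\le n-1$ no rigidity is needed, because part of $U$ acts
trivially on each factor of $X_W$. For the other ranks one shearing lemma
suffices.
\item For $n=2$ it remains to exclude concentration near closed orbits. This
is an estimate for cubic polynomials, and the special points appear when one
of the cubics vanishes identically.
\end{enumerate}
For representations of $\SL(2,\R)$, the paper \cite{BKL} already uses Iwasawa
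coordinates for all starting points, obtains a density independent of the
point, and works with the Wronskian matrix that appears in
Section~\ref{sec:two}. The shearing method is Ratner's
\cite{Ratner82,Ratner83}; see also \cite{Witte,Morris}.
Propositions~\ref{prop:disjoint} and~\ref{prop:horocycle} are special cases
of her theorems, which we prove in full. A disjointness argument close to our
proof of Proposition~\ref{prop:disjoint} appears in \cite{DKW}. Step (4) is a
very simple instance of the linearization method of Dani and Margulis
\cite{DM}.

\section{From sums to integrals over horospheres}

Let $\mu_\Ga$ be the invariant probability measure on $G/\Ga$. We quote two
facts. The second follows from the first by Margulis's thickening argument.
\begin{enumerate}
\item[(M1)] (Howe--Moore \cite{HM}.) An element of $G$, or of $\SL(r,\R)$,
that generates an unbounded subgroup is mixing on $(G/\Ga,\mu_\Ga)$, or on
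$(X_r,\mu_r)$ respectively.
\item[(M2)] (See \cite[\S2]{KM}.) For $\psi\in L^1(\R^{n-1})$ and
$F\in C_c(G/\Ga)$,
\[
\lim_{s\to\infty}\int\psi(x)F(a_su(x)\Ga)\,dx=\mu_\Ga(F)\int\psi(x)\,dx .
\]
The same holds for the points $[\delta_s\ups(x)\Z^r]$, $x\in\R^{r-1}$, in
$(X_r,\mu_r)$.
\end{enumerate}
In the coordinates $g=ka_su(x)$ we use the Haar measure
$dg=e^{(n-1)s}\,dk\,ds\,dx$. The next proposition combines the usual
unfolding \cite{EM,GW} with a rescaling of Haar measure in the spirit of
\cite{Maucourant}.

\begin{proposition}\label{prop:sums}
Let $\Phi:G\to\R$ be bounded, with $\sup_g|\Phi(hg)-\Phi(g)|\to0$ as
$h\to e$. Suppose that a bounded measurable function $\bar\Phi$ on
$K\times\R^{n-1}$ satisfies
\begin{equation}\label{eq:hyp}
\lim_{s\to\infty}\int\psi(x)\,\varphi(ka_su(x)\Ga)\,\Phi(ka_su(x))\,dx
=\mu_\Ga(\varphi)\int\psi(x)\bar\Phi(k,x)\,dx
\end{equation}
for all $k\in K$, $\varphi\in C_c(G/\Ga)$ and $\psi\in L^1(\R^{n-1})$. Then
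for every $g_0\in G$,
\[
\lim_{T\to\infty}T^{1-n}\sum_{\ga\in(g_0\Ga)_T}\Phi(\ga)
=\frac{\mathcal I(\bar\Phi)}{\vol(G/\Ga)},\qquad\text{where}\quad
\mathcal I(\bar\Phi)=\frac1{n-1}\int_K\int_{\R^{n-1}}
\frac{\bar\Phi(k,x)\,dx\,dk}{\|ka_\infty u(x)\|^{n-1}}.
\]
\end{proposition}

\begin{proof}
Let $\varphi\in C_c(G/\Ga)$. Substituting $s=\tau+\log T$ gives
\[
T^{1-n}\int_{G_T}\varphi(g\Ga)\Phi(g)\,dg
=\iiint\mathbf 1\bigl[\|g\|\le T\bigr]\,\varphi(g\Ga)\Phi(g)\,
e^{(n-1)\tau}\,dx\,d\tau\,dk,
\]
where on the right $g=ka_{\tau+\log T}u(x)$. Since
$g/T\to e^\tau ka_\infty u(x)$, the indicator tends almost everywhere to
$\mathbf 1[e^\tau\|ka_\infty u(x)\|\le1]$. The bottom right entry of
$ka_su(x)$ is $\frac12e^s(1+|x|^2)+\frac12e^{-s}$. So the indicators are
dominated by $\mathbf 1[e^\tau(1+|x|^2)\le C]$ for a constant $C$, and this
is integrable because $\int(1+|x|^2)^{1-n}dx<\infty$. We may therefore
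replace the indicator by its limit. Applying \eqref{eq:hyp} for each
$(k,\tau)$, and dominated convergence again, we obtain
\begin{equation}\label{eq:ball}
T^{1-n}\int_{G_T}\varphi(g\Ga)\Phi(g)\,dg\longrightarrow
\mu_\Ga(\varphi)\,\mathcal I(\bar\Phi).
\end{equation}

Constants satisfy \eqref{eq:hyp} by (M2), so we may assume $\Phi\ge0$. Given
$\e>0$, choose $\chi\in C_c(G)$, nonnegative and of integral one, supported
so close to $e$ that
\[
|\Phi(hg)-\Phi(g)|\le\e,\qquad
(1+\e)^{-1}\|g\|\le\|hg\|\le(1+\e)\|g\|
\qquad(h\in\operatorname{supp}\chi,\ g\in G).
\]
Put $\varphi(g\Ga)=\sum_{\ga\in g_0\Ga}\chi(g\ga^{-1})$, so that
$\mu_\Ga(\varphi)=1/\vol(G/\Ga)$. Integrating term by term gives
\[
\int_{G_{T/(1+\e)}}\varphi(g\Ga)(\Phi(g)-\e)\,dg
\ \le\sum_{\ga\in(g_0\Ga)_T}\Phi(\ga)\ \le\
\int_{G_{(1+\e)T}}\varphi(g\Ga)(\Phi(g)+\e)\,dg .
\]
Apply \eqref{eq:ball} to $\Phi\pm\e$ and let $\e\to0$.
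\end{proof}

\section{Computing the density}\label{sec:density}

Let $H_r=\SO(r)\times\SO(n-r,1)^\circ$. The proofs of the theorems need only
the case $L=U$ of the next lemma. The groups $H_r$ are included for
comparison with \cite{BS}.

\begin{lemma}\label{lem:density}
Let $L$ be $K$, $U$, or $H_r$ with $2\le r\le n$. There is a constant
$c_L>0$ such that
\[
\int_L\|ka_\infty lg\|^{1-n}\,dl=c_L\,w(k)\qquad(k\in K,\ g\in G).
\]
\end{lemma}

\begin{proof}
The half cone $Gv^+$ carries the $G$-invariant measure
$d\xi=d\xi_1\cdots d\xi_n/\xi_{n+1}$, which is homogeneous of degree $n-1$.
The unimodular group $\R_{>0}\times L$ acts on it by $\xi\mapsto tl^\top\xi$,
and the stabilizer of $v^+$ is compact. The orbit of $v^+$ is open and
conull: in the three cases it is the whole half cone, the complement of a
ray, and the set where $(\xi_1,\dots,\xi_r)\ne0$. On this orbit, $d\xi$ and
the image of $t^{n-2}\,dt\,dl$ transform by the same character, so they are
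proportional. Now
\[
\int_L\|ka_\infty lg\|^{1-n}\,dl
=(n-1)\int_L\int_0^\infty\mathbf 1\bigl[t\|ka_\infty lg\|\le1\bigr]\,
t^{n-2}\,dt\,dl .
\]
Up to a factor depending only on $L$, this is the measure of
$\{\xi:\|kv^+(g^\top\xi)^\top\|\le2\}$. That measure is independent of $L$,
and of $g$ because $g^\top\in G$. Taking $L=K$ and $g=e$ shows that it is
proportional to $w(k)$.
\end{proof}

The densities $w_{P_0}$ (for $r\ge2$), $w^\infty_{P_0}$ and $w_{\theta_0}$ of
\cite{BS} are these integrals, averaged over a subgroup of $M$ and
normalized. Hence each of them defines the measure $w(k)\,dk$.

\begin{remark}
For $r=1$ there are two open orbits, $\pm\xi_1>0$, exchanged by a reflection
that commutes with $H_1$. With $k_\pi=\diag(-1,-1,1,\dots,1)$, the same proof
shows that $w(k)$ is proportional to
\[
\int_{H_1}\bigl(\|ka_\infty hg\|^{1-n}
+\|ka_\infty k_\pi hg\|^{1-n}\bigr)\,dh.
\]
The formula printed in \cite{BS} has $k_\pi a_\infty k_\pi$ in place of
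$a_\infty k_\pi$. This makes no difference if the norm is invariant under
changing the sign of the last row, but in general the extra factor must be
deleted. For example, if $\|g\|$ is the Hilbert--Schmidt norm of $a_1g$, then
$w(k)$ is proportional to $|a_1kv^+|^{1-n}$, while the printed second term is
proportional to $|a_1kk_\pi v^+|^{1-n}$.
\end{remark}

\section{The action of $AU$ on orthogonal lattices}\label{sec:action}

It is convenient to record the parameter $x$ when passing to a limit, as in
the theory of Young measures. Let $\Omega\subset\R^{n-1}$ be open, let $Z$ be
a locally compact second countable space, and let $y_s:\Omega\to Z$ be
continuous maps. For a measurable family $(\la_x)$ of probability measures on
$Z$, write $y_s(x)\toY\la_x$ if
\[
\lim_{s\to\infty}\int\psi(x)F(y_s(x))\,dx=\int\psi(x)\la_x(F)\,dx
\qquad(\psi\in L^1(\Omega),\ F\in C_c(Z)).
\]
Equivalently, over each compact subset of $\Omega$, the image of Lebesgue
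measure under $x\mapsto(x,y_s(x))$ converges weakly, with no loss of mass, to
$d\la_x(y)\,dx$. Change of variables, tightness and disintegration give three
rules.
\begin{enumerate}
\item[(Y1)] If $\phi$ is a local diffeomorphism into $\Omega$, then
$y_s(\phi(x))\toY\la_{\phi(x)}$.
\item[(Y2)] If continuous maps $\Theta_s:\Omega\times Z\to Z'$ converge to
$\Theta$ uniformly on compact sets, then
$\Theta_s(x,y_s(x))\toY\Theta(x,\cdot)_*\la_x$.
\item[(Y3)] If also $y'_s(x)\toY\la'_x$, then every sequence $s\to\infty$ has
a subsequence along which $(y_s(x),y_s'(x))$ converges in this sense to a
family with marginals $\la_x$ and $\la'_x$.
\end{enumerate}

Identify the vector $p=\alpha v^++v+\beta v^-$, where $v\in\R^{n-1}$, with
the polynomial $p(x)=\alpha+\langle v,x\rangle+\frac12\beta|x|^2$. Then for
all $s$ and $x$,
\begin{equation}\label{eq:jet}
a_su(x)p=e^sp(x)\,v^++\nabla p(x)+e^{-s}\beta\,v^-,\qquad
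q(p)=|\nabla p(x)|^2-2\beta\,p(x).
\end{equation}

\begin{lemma}\label{lem:fibre}
For every $z\in X$ there are an open conull set $\Omega\subset\R^{n-1}$ and a
continuous family of subspaces $(W_x)_{x\in\Omega}$ such that
$a_su(x)z\toY\mu_{W_x}$.
\end{lemma}

\begin{proof}
Let $z=([\La],[\La'])$, and choose bases $p_1,\dots,p_r$ of $\La$ and
$p'_1,\dots,p'_{r'}$ of $\La'$. Let $\Omega$ be the set of $x$ such that
$p_1(x)p_1'(x)\ne0$ and the polynomial $|\cdot-x|^2$ lies in the real span of
neither $\La$ nor $\La'$. The polynomials $|\cdot-x|^2$ span $\R^{n+1}$, so
the complement of $\Omega$ is a proper algebraic subset.

Put $\phi_i=p_i/p_1$ and $\phi=(\phi_2,\dots,\phi_r)$, and define $\phi'$
likewise. Fix $x\in\Omega$. For $i\ge2$ the polynomial
$\tilde p_i=p_i-\phi_i(x)p_1$ vanishes at $x$ and has gradient
$p_1(x)\nabla\phi_i(x)$ there. Only the multiples of $|\cdot-x|^2$ vanish at
$x$ together with their gradient. Hence
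$\nabla\phi_2(x),\dots,\nabla\phi_r(x)$ are independent; let $W_x$ be their
span. The vectors $\nabla\phi'_j(x)$ are independent for the same reason. By
the second formula in \eqref{eq:jet} they are orthogonal to $W_x$, so they
form a basis of $W_x^\perp$. Thus $(\phi,\phi'):\Omega\to\R^{n-1}$ is a local
diffeomorphism. By (M2) in each factor and (Y1),
\[
\bigl([\delta_s\ups(\phi(x))\Z^r],\,[\delta_s\ups(\phi'(x))\Z^{r'}]\bigr)
\toY\mu_r\otimes\mu_{r'} .
\]
Let $B_s(x):\R^r\to\R^{n+1}$ be the matrix with columns
$e^{-s}a_su(x)p_1,\ a_su(x)\tilde p_2,\dots,a_su(x)\tilde p_r$. Then
\[
a_su(x)\La=B_s(x)\,\delta_s\ups(\phi(x))\Z^r .
\]
By \eqref{eq:jet}, $B_s(x)$ converges locally uniformly on $\Omega$ to
$p_1(x)\,(v^+,\nabla\phi_2(x),\dots,\nabla\phi_r(x))$, which is an
isomorphism onto $\R v^+\oplus W_x$. The same holds for $\La'$ and
$W_x^\perp$. Now apply (Y2).
\end{proof}

\section{Joint equidistribution}

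Exchanging the members of the pair if necessary, we assume from now on that
$r\ge r'$.

\begin{proposition}\label{prop:joint}
Let $z\in X$ be a point that is not $\Ga$-special. If $n=2$ and $z$ has
degenerate span, assume that $z\in X_W$. Then
\[
(a_su(x)\Ga,\ a_su(x)z)\toY\mu_\Ga\otimes\mu_{W_x}.
\]
\end{proposition}

By (M2), Lemma~\ref{lem:fibre} and (Y3), every sequence $s\to\infty$ has a
subsequence $(s_j)$ along which the left side converges to a family
$(\la_x)$ with marginals $\mu_\Ga$ and $\mu_{W_x}$. We have
$u(v)a_su(x)=a_su(x+e^{-s}v)$, and translation is continuous in
$L^1(\R^{n-1})$. Hence almost every $\la_x$ is $U$-invariant. We must show
that almost every $\la_x$ is the product of its marginals.

We repeatedly use the following consequence of the mean ergodic theorem.
\begin{enumerate}
\item[(D)] If a probability measure on $Z_1\times Z_2$ is invariant under
$g\times\mathrm{id}$, and $g$ is ergodic for the first marginal, then the
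measure is the product of its marginals.
\end{enumerate}

\subsection{The case $2\le r\le n-1$}
Here $W=W_x$ and $W^\perp$ are both nonzero, and $\la_x$ is a measure on
$G/\Ga\times X_r\times X_{r'}$. For $0\ne v\in W^\perp$, the element $u(v)$
is mixing on $G/\Ga$ and acts trivially on $X_r$. By (D), $\la_x$ projects to
$\mu_\Ga\otimes\mu_r$. For $0\ne v\in W$, the element $u(v)$ is mixing for
$\mu_\Ga\otimes\mu_r$ and acts trivially on $X_{r'}$. By (D) again,
$\la_x=\mu_\Ga\otimes\mu_r\otimes\mu_{r'}$.

\subsection{Shearing, and the case $r=n\ge3$}
Let $r=n\ge2$. The basis $(v^+,e_2,\dots,e_n)$ identifies $X_W$ with $X_n$.
Then $u(te_2)$ acts on $G/\Ga\times X_n$ as
\[
u_t=\exp(tN),\qquad N=(N_1,N_2),\qquad
0\ne N_1\in\mathfrak u=\operatorname{Lie}(U),\quad N_2=E_{12},
\]
where $E_{ij}$ denotes a matrix unit. Let $\mathfrak u^-$ be the transpose of
$\mathfrak u$. The element $N_1$ and $\operatorname{Lie}(A)$ lie in a copy of
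$\mathfrak{sl}_2$ for which $\operatorname{Lie}(G)$ has weights $-2,0,2$,
with extreme weight spaces $\mathfrak u^-$ and $\mathfrak u$. Also $N_2^2=0$.
Therefore
\begin{equation}\label{eq:ad}
\ad_N^3=0,\qquad
\ad_{N_1}^2:\mathfrak u^-\to\mathfrak u\ \text{ is bijective},\qquad
\ad_{N_2}^2\eta=-2\eta_{21}N_2\quad(\eta\in\mathfrak{sl}_n).
\end{equation}

A \emph{joining} is a $u_t$-invariant probability measure on
$G/\Ga\times X_n$ with marginals $\mu_\Ga$ and $\mu_n$. The marginals are
ergodic, so almost all ergodic components of a joining are joinings.

Suppose that $\la$ is an ergodic joining other than the product. Let
$S\subset G\times\PSL(n,\R)$ be its stabilizer, a closed subgroup. By (D) and
(M1),
\begin{equation}\label{eq:nounip}
S\text{ contains no element $(g,e)$ or $(e,g)$ with $g\ne e$ unipotent.}
\end{equation}
Call a sequence $(z_j)$ in $G/\Ga\times X_n$ \emph{generic} if
$T_j^{-1}\int_0^{T_j}F(u_tz_j)\,dt\to\la(F)$ for all $F\in C_c$ and all
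sequences $T_j\to\infty$. By the theorems of Birkhoff and Egorov, there are
compact sets $\EE$, with $\la(\EE)$ arbitrarily close to $1$, on which the
ergodic averages of each $F\in C_c$ converge uniformly. Every sequence in
such a set $\EE$ is generic.

\begin{lemma}\label{lem:shear}
Let $\xi_j=(\zeta_j,\eta_j)\to0$ in $\mathfrak u^-\times\mathfrak{sl}_n$,
with $\ad_N\xi_j\ne0$. Suppose that $(z_j)$ and $(\exp(\xi_j)z_j)$ are
generic. Then $\ad_N^2\xi_j\ne0$ for large $j$, and the line it spans tends
to $\R N$.
\end{lemma}

\begin{proof}
The hypotheses pass to subsequences, so it suffices to prove the conclusion
along some subsequence. Define $T_j>0$ by
$T_j|\ad_N\xi_j|+T_j^2|\ad_N^2\xi_j|=1$, so that $T_j\to\infty$. We may
assume that
\[
T_j\ad_N\xi_j\to\beta_1,\qquad T_j^2\ad_N^2\xi_j\to\beta_2,\qquad
(\beta_1,\beta_2)\ne(0,0).
\]
Then $\Ad(u_{\tau T_j})\xi_j\to b(\tau):=\tau\beta_1+\frac12\tau^2\beta_2$,
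locally uniformly in $\tau$. Let $F\in C_c$ and $0\le\tau<\tau'$. By
genericity, the averages over $t\in[\tau T_j,\tau'T_j]$ of both
\[
F\bigl(\exp(b(\tau))\,u_tz_j\bigr)\qquad\text{and}\qquad
F\bigl(u_t\exp(\xi_j)z_j\bigr)=F\bigl(\exp(\Ad(u_t)\xi_j)\,u_tz_j\bigr)
\]
converge, to $\la(F\circ\exp b(\tau))$ and $\la(F)$ respectively. Since $F$
is uniformly continuous, letting $\tau'\downarrow\tau$ shows that these
numbers are equal. So $\exp b(\tau)\in S$ for all $\tau\ge0$. As $S$ is
closed, $b(\tau)\in\operatorname{Lie}(S)$ for small $\tau\ge0$, and hence
$\beta_1,\beta_2\in\operatorname{Lie}(S)$.

By \eqref{eq:ad}, $T_j^2\zeta_j$ is bounded, so $\beta_1=(0,\beta)$. The
matrix $\beta$ has the form $[N_2,Y]$, and it commutes with $N_2$ because
$T_j\ad_N^2\xi_j\to0$. Thus $\tr\beta^i=\tr[N_2,Y\beta^{i-1}]=0$ for all
$i\ge1$, and $\beta$ is nilpotent. By \eqref{eq:nounip}, $\beta_1=0$, so
$\beta_2\ne0$. By \eqref{eq:ad}, $\beta_2-cN\in\mathfrak u\times\{0\}$ for
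some $c\in\R$. This element lies in $\operatorname{Lie}(S)$, so it vanishes
by \eqref{eq:nounip}.
\end{proof}

\begin{proposition}\label{prop:disjoint}
If $n\ge3$, the only joining is $\mu_\Ga\otimes\mu_n$.
\end{proposition}

\begin{proof}
Otherwise take $\la$ and $\EE$ as above. Since $\dim\mathfrak u\ge2$, there
is by \eqref{eq:ad} an element $\zeta\in\mathfrak u^-$ with
$\ad_{N_1}^2\zeta\notin\R N_1$. Let $V_j$ be compact neighbourhoods shrinking
to a point in the support of $\la|_\EE$. The projection of $\EE\cap V_j$ to
$G/\Ga$ has positive measure, so it meets its translate by $\exp(c_j\zeta)$
for some $0<c_j<1/j$. This gives points $z_j$ and
$\exp(c_j\zeta,\eta_j)z_j$ of $\EE\cap V_j$, where we can take $\eta_j\to0$
because the $V_j$ shrink to a point. Lemma~\ref{lem:shear} now forces
$\ad_{N_1}^2\zeta\in\R N_1$, a contradiction.
\end{proof}

This completes the proof of Proposition~\ref{prop:joint} for $n\ge3$.

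\subsection{The case $n=2$}\label{sec:two}
In this subsection $G$ acts on $X_2$ through $\rho$, and we identify $G$ with
$\PSL(2,\R)$. Thus $a_s=\delta_s$, $u(t)=\ups(t)$ and $N_1=N_2=E_{12}$. Put
$\alpha_s=(a_s,a_s)$. For a finite $\Ga$-orbit $\Sigma\subset X_2$ and a set
$O\subset G$, let
\[
Y_\Sigma(O)=\{(g\Ga,\,hgy):\ g\in G,\ h\in O,\ y\in\Sigma\}.
\]
There are at most countably many such $\Sigma$. Indeed, if $[g\Z^2]$ has a
finite orbit, it is fixed by two noncommuting elements $\ga_1,\ga_2\in\Ga$.
Their common centralizer is trivial, so $g\in G$ is determined by the $\ga_i$
and the elements $g^{-1}\ga_ig\in\PSL(2,\Z)$.

\begin{proposition}[Ratner \cite{Ratner83}]\label{prop:horocycle}
Every ergodic joining $\la\ne\mu_\Ga\otimes\mu_2$ is carried by
$\bigcup_\Sigma Y_\Sigma(U)$.
\end{proposition}

\begin{proof}
We start with two observations.
\begin{enumerate}
\item[(a)] If $h_j\to e$ and the sequences $(z_j)$ and $((e,h_j)z_j)$ are
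generic, then $h_j\in U$ for large $j$. This is Lemma~\ref{lem:shear} with
$\zeta_j=0$.
\item[(b)] If $(a_\sigma,a_\sigma u(b))$ maps a point of $\EE$ into $\EE$,
then it lies in $S$. Indeed, it maps one equidistributed forward orbit of
$u_t$ to another, rescaling time by a constant.
\end{enumerate}

\emph{Step 1: finite fibres.} If a fibre of $\EE\to G/\Ga$ were infinite, it
would contain distinct points arbitrarily close to each other. By (a) and
(b), $S$ would contain some $(e,u(b))$ with $b\ne0$, contrary to
\eqref{eq:nounip}. Let $\la^\omega$, $\omega\in G/\Ga$, be the conditional
measures of $\la$ on $X_2$. The invariant function
$(\omega,y)\mapsto\la^\omega(\{y\})$ is constant almost everywhere. The
constant is positive, since $\EE$ has finite fibres and positive measure. So
$\la^\omega$ is uniform on a finite set $\Psi(\omega)$ of constant size
$\ell$. An element $(g,h)$ lies in $S$ if and only if
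$\Psi(g\omega)=h\Psi(\omega)$ almost everywhere.

Choose $\EE$ with $\la(\EE)>1-1/(2\ell)$. By Lusin's theorem there is a
compact set $C\subset G/\Ga$ with $\mu_\Ga(C)>\frac12$ on which $\Psi$ is
continuous and satisfies $\{\omega\}\times\Psi(\omega)\subset\EE$.

\emph{Step 2: a diagonal element.} Let $\sigma_j\downarrow0$. Choose
$\omega_j\in C\cap a_{-\sigma_j}C$ and $y_j\in\Psi(\omega_j)$, and put
$z_j=(\omega_j,y_j)\in\EE$. By continuity of $\Psi$ on $C$, there are
$h_j\to e$ with $\alpha_{\sigma_j}(e,h_j)z_j\in\EE$. The elements
$\alpha_{\sigma_j}$ normalize the flow and tend to the identity, so
$((e,h_j)z_j)$ is generic too. By (a) and (b), $S$ contains an element
$(a_\sigma,a_\sigma u(b))$ with $\sigma>0$. This is conjugate to
$\alpha_\sigma$ by an element of $\{e\}\times U$, a group that commutes with
the flow and preserves each $Y_\Sigma(U)$. After translating $\la$, $\EE$ and
$\Psi$, we may assume that $\alpha_\sigma\in S$.

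\emph{Step 3: the opposite unipotent group.} Let $\bar u=\exp(cE_{21})$ with
$c\ne0$. Almost every $\omega$ has the following two properties. First,
$\Psi(a_s\omega)=a_s\Psi(\omega)$ and
$\Psi(a_s\bar u\omega)=a_s\Psi(\bar u\omega)$ for all $s\in\sigma\mathbb N$.
Second, by the ergodic theorem and $\mu_\Ga(C)>\frac12$, there are infinitely
many $s\in\sigma\mathbb N$ for which both $a_s\omega$ and
$a_s\bar u\omega=\exp(ce^{-s}E_{21})a_s\omega$ lie in $C$.

Fix such an $\omega$, and let $y\in\Psi(\omega)$. Along these $s$, continuity
gives $\eta_s\to0$ with
\begin{equation}\label{eq:partner}
\exp(\eta_s)a_sy\in\Psi(a_s\bar u\omega)=a_s\Psi(\bar u\omega).
\end{equation}
Apply Lemma~\ref{lem:shear} to the points $(a_s\omega,a_sy)$ and to
$\xi_s=(ce^{-s}E_{21},\eta_s)$. By \eqref{eq:ad} it gives
$e^s(\eta_s)_{21}\to c$, and hence $\Ad(a_{-s})\eta_s\to cE_{21}$. Apply
$a_{-s}$ to \eqref{eq:partner} and pass to the limit in the finite set
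$\Psi(\bar u\omega)$. We get $\bar uy\in\Psi(\bar u\omega)$. Thus
$(\bar u,\bar u)\in S$.

The two unipotent groups generate $G$, so $(g,g)\in S$ for every $g\in G$. By
Fubini's theorem, $g^{-1}\Psi(g\Ga)$ equals one finite set $\Psi_0$ for
almost every $g$. Replacing $g$ by $g\ga$ shows that $\Psi_0$ is
$\Ga$-invariant. So $\la$ is carried by the sets $Y_\Sigma(\{e\})$ with
$\Sigma\subset\Psi_0$.
\end{proof}

We return to the point $z=[\Z p_1+\Z p_2]$ of Proposition~\ref{prop:joint}.
Projection along $v^-$ is a continuous map from an open neighbourhood of
$X_W$ in $X$ to $X_W=X_2$, and it is the identity on $X_W$. By
\eqref{eq:jet}, for $t\in\Omega$ it turns the curve in
Proposition~\ref{prop:joint} into
\[
\bigl(\omega_s(t),y_s(t)\bigr)=\bigl(a_su(t)\Ga,\ [\delta_sR(t)\Z^2]\bigr),
\qquad R=\begin{pmatrix}p_1&p_2\\ \dot p_1&\dot p_2\end{pmatrix}.
\]
Here $\det R=p_1^2\dot\phi_2$ does not vanish on $\Omega$. Fix a compact
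interval $I\subset\Omega$, and let $\nu_s$ be the image of normalized
Lebesgue measure on $I$ under this curve. Then $\nu_{s_j}$ converges to the
joining $\la_I=|I|^{-1}\int_I\la_t\,dt$.

\begin{lemma}\label{lem:avoid}
For every finite $\Ga$-orbit $\Sigma$ and every $\e>0$, there is an open
neighbourhood $O$ of $e$ in $G$ such that
$\limsup_{s\to\infty}\nu_s(Y_\Sigma(O))\le\e$.
\end{lemma}

\begin{proof}
Let $\HH=\{h\in\GL(2,\R):|\det h|=1,\ [h^{-1}\Z^2]\in\Sigma\}$. This is a
finite union of cosets $\GL(2,\Z)h_i$, and $\HH\Ga=\HH$. In particular, a
bounded set of matrices contains only finitely many elements of $\HH$ or of
$\HH^{-1}\HH$. For $h\in\HH$ put $(\hat p_1,\hat p_2)=(p_1,p_2)h$ and
\[
D_h(t)=\delta_sR(t)\,h\,\bigl(\delta_s\ups(t)\bigr)^{-1}
=\begin{pmatrix}\hat p_1(t)&e^s\bigl(\hat p_2(t)-t\hat p_1(t)\bigr)\\
*&*\end{pmatrix}.
\]
The entries are polynomials in $t$ of degree at most three. The point
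$(\omega_s(t),y_s(t))$ lies in $Y_\Sigma(O)$ exactly when the projective
class of some $D_h(t)$ lies in $O$.

Let $\theta_h=\max(|D_{12}|,|D_{21}|,|D_{11}-D_{22}|)$, where $D=D_h$. On $I$
the function $|\det D_h|=|\det R|$ lies between two positive constants. So,
uniformly in $s$, $h$ and $t\in I$, a bound on $\theta_h(t)$ bounds $D_h(t)$,
and $\theta_h(t)$ is small if and only if $D_h(t)$ is close to $e$ in
$\PGL(2,\R)$. Fix a compact set $C\subset G/\Ga$ whose interior has measure
greater than $1-\e/2$.

\emph{Claim 1. There is $\e_0\in(0,1)$ such that, whenever $t\in I$ and
$\omega_s(t)\in C$, at most one pair $\pm h$ satisfies $\theta_h(t)<\e_0$.}
Write $a_su(t)=g\ga$, with $\ga\in\Ga$ and $g$ in a fixed compact set. If $h$
and $h'$ both satisfy the inequality, then
\[
g^{-1}D_h(t)^{-1}D_{h'}(t)\,g=\ga h^{-1}h'\ga^{-1}\in\HH^{-1}\HH
\]
is close to a scalar matrix $\pm1$. For small $\e_0$ it equals $\pm1$, so
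$h'=\pm h$.

\emph{Claim 2. For all large $s$, every $h\in\HH$ satisfies
$\sup_I\theta_h\ge1$.} If $s\ge0$ and $\sup_I\theta_h<1$, then $\hat p_1$ and
$e^s(\hat p_2-t\hat p_1)$ are bounded on $I$ by a fixed constant. This
confines $h$ to a finite set independent of $s$. So if the claim fails, some
$h\in\HH$ satisfies $\hat p_2=t\hat p_1$ identically, and
$\deg\hat p_1\le1$. If $\hat p_1$ has a root $t_0$, then $z$ spans the plane
of polynomials vanishing at $t_0$. This plane is degenerate by
\eqref{eq:jet} and does not contain $v^+=1$, which the hypothesis of
Proposition~\ref{prop:joint} excludes. So $\hat p_1$ is constant, and
$(p_1,p_2)$ is proportional to $(1,t)h^{-1}=(v^+,e_2)h^{-1}$. Then
$z=[h^{-1}\Z^2]\in\Sigma$ is special, a contradiction.

Now let $s$ be large and $0<\e_1<\e_0$. Let $I'$ be the set of $t\in I$ such
that $\omega_s(t)\in C$ and $\theta_h(t)<\e_1$ for some $h$. It is covered by
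the finitely many components $J$ of the sets $\{t\in I:\theta_h(t)<\e_0\}$,
$h\in\HH$. Consider one such $J$, with its $h$. Claim 1 gives
$\theta_h<\e_1$ on $I'\cap J$, and Claim 2 gives $\sup_J\theta_h=\e_0$. If
$|I'\cap J|>0$, choose four points of $I'\cap J$ at mutual distances at least
$|I'\cap J|/4$. Lagrange interpolation at these points yields
\[
\e_0\le4\e_1\Bigl(\frac{4|J|}{|I'\cap J|}\Bigr)^3,\qquad\text{so}\qquad
|I'\cap J|\le7(\e_1/\e_0)^{1/3}|J|.
\]
A minimal subcover of $I'$ by these intervals covers no point more than
twice. Hence $|I'|\le14(\e_1/\e_0)^{1/3}|I|$, which is at most $\e|I|/2$ for
a suitable $\e_1$. By (M2), the set of $t\in I$ with $\omega_s(t)\notin C$
also has measure at most $\e|I|/2$ for large $s$. Finally, choose $O$ so
small that $D_h(t)\in O$ implies $\theta_h(t)<\e_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:joint} for $n=2$]
Take $\Sigma$, $\e$ and $O$ as in Lemma~\ref{lem:avoid}, and let
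$U_0\subset U$ be compact. For large $\sigma$ we have
$a_{-\sigma}U_0a_\sigma\subset O$, so $Y_\Sigma(U_0)$ lies in the open set
$\alpha_\sigma Y_\Sigma(O)$. Since $\nu_s=(\alpha_\sigma)_*\nu_{s-\sigma}$,
\[
\la_I(Y_\Sigma(U_0))\le\liminf_j\nu_{s_j-\sigma}(Y_\Sigma(O))\le\e .
\]
Thus the countable union $\bigcup_\Sigma Y_\Sigma(U)$ is $\la_I$-null. By
Proposition~\ref{prop:horocycle}, almost every ergodic component of $\la_I$
is $\mu_\Ga\otimes\mu_2$. As $I$ was arbitrary, $\la_t=\mu_\Ga\otimes\mu_2$
for almost every $t$.
\end{proof}

\section{Proofs of the main results}

For $k_0\in K$ we may replace $\Ga$, $z$, $f$ and the norm by
$k_0^{-1}\Ga k_0$, $k_0^{-1}z$, $f\circ k_0$ and $g\mapsto\|k_0gk_0^{-1}\|$.
This replaces $w(k)$ by $w(k_0k)$ and changes neither side of either theorem.
So if $n=2$ and $z$ has degenerate span, we may assume that $z\in X_W$. Also,
Proposition~\ref{prop:sums} with $\Phi=1$ gives
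\begin{equation}\label{eq:count}
\#\Ga_T\sim\frac{\mathcal I(1)}{\vol(G/\Ga)}\,T^{n-1}.
\end{equation}
By Lemma~\ref{lem:density} with $L=U$, a function $\bar\Phi$ of $k$ alone
satisfies
\begin{equation}\label{eq:ratio}
\mathcal I(\bar\Phi)/\mathcal I(1)=\int_K\bar\Phi(k)\,w(k)\,dk .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi(g)=f(gz)$. It has the uniform continuity required in
Proposition~\ref{prop:sums}, because $f\in C_c(X)$. By
Proposition~\ref{prop:joint}, \eqref{eq:hyp} holds with
$\bar\Phi(k,x)=(k_*\mu_{W_x})(f)$. Fix $W$. For each $x\in\Omega$ choose
$\kappa\in M$ with $W_x=\kappa W$, and substitute $k\mapsto k\kappa^{-1}$ in
the integral over $K$. Since $\kappa a_\infty=a_\infty$, this shows that
$\mathcal I(\bar\Phi)$ is unchanged when $W_x$ is replaced by $W$. The
theorem now follows from Proposition~\ref{prop:sums}, \eqref{eq:count} and
\eqref{eq:ratio}.
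\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Here $k_0=e$ and $z=y$. The group $\Ga_0=\{\ga\in\Ga:\rho(\ga)y=y\}$ has
index $m$ in $\Ga$. Choose $\ga_i\in\Ga$ with $\rho(\ga_i)y=y_i$. If $g=kb$
with $k\in K$ and $b\in AU$, then
\[
gz=k\cdot\rho(b)y=k\cdot\rho(k^{-1})\rho(g)y .
\]
So for $\ga\in\ga_i\Ga_0$ we have $f(\ga z)=\Phi_i(\ga)$, where
$\Phi_i(kb)=f(k\cdot\rho(k^{-1})y_i)$. The function $\Phi_i$ is continuous on
the compact space $G/AU$, so it has the required uniform continuity. By (M2)
it satisfies \eqref{eq:hyp} for the lattice $\Ga_0$, with
$\bar\Phi_i(k,x)=\Phi_i(k)$. Apply Proposition~\ref{prop:sums} to each coset
$\ga_i\Ga_0$ and sum over $i$. Since $\vol(G/\Ga_0)=m\vol(G/\Ga)$, the
theorem follows from \eqref{eq:count} and \eqref{eq:ratio}.
\end{proof}

\begin{thebibliography}{DKW18}

\bibitem[AES16]{AES}
M.~Aka, M.~Einsiedler and U.~Shapira, \emph{Integer points on spheres and
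their orthogonal lattices}, Invent. Math. \textbf{206} (2016), 379--396.

\bibitem[BKL26]{BKL}
M.~Bersudsky, S.~Kim and S.~Lim, \emph{Irreducible $\SL_2(\R)$-action on
projective $k$-lattices and Frobenius numbers}, arXiv:2611.23579.

\bibitem[BS25]{BS}
M.~Bersudsky and N.~A. Shah, \emph{Limit distributions for $\SO(n,1)$ actions
on $k$-lattices in $\R^{n+1}$}, arXiv:2505.19413.

\bibitem[DKW18]{DKW}
C.~Dong, A.~Kanigowski and D.~Wei, \emph{Rigidity of joinings for some
measure preserving systems}, arXiv:1812.05483.

\bibitem[DM93]{DM}
S.~G. Dani and G.~A. Margulis, \emph{Limit distributions of orbits of
unipotent flows and values of quadratic forms}, Adv. Soviet Math.
\textbf{16}, Part 1 (1993), 91--137.

\bibitem[EM93]{EM}
A.~Eskin and C.~McMullen, \emph{Mixing, counting, and equidistribution in Lie
groups}, Duke Math. J. \textbf{71} (1993), 181--209.

\bibitem[GLS24]{GLS}
A.~Gorodnik, J.~Li and C.~Sert, \emph{Stationary measures for
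$\SL(2,\R)$-actions on homogeneous bundles over flag varieties}, J. Reine
Angew. Math. \textbf{814} (2024), 47--89.

\bibitem[GW07]{GW}
A.~Gorodnik and B.~Weiss, \emph{Distribution of lattice orbits on homogeneous
varieties}, Geom. Funct. Anal. \textbf{17} (2007), 58--115.

\bibitem[HM79]{HM}
R.~Howe and C.~C. Moore, \emph{Asymptotic properties of unitary
representations}, J. Funct. Anal. \textbf{32} (1979), 72--96.

\bibitem[KM96]{KM}
D.~Kleinbock and G.~A. Margulis, \emph{Bounded orbits of nonquasiunipotent
flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2 \textbf{171}
(1996), 141--172.

\bibitem[Mau07]{Maucourant}
F.~Maucourant, \emph{Homogeneous asymptotic limits of Haar measures of
semisimple linear groups and their lattices}, Duke Math. J. \textbf{136}
(2007), 357--399.

\bibitem[Mor05]{Morris}
D.~W. Morris, \emph{Ratner's theorems on unipotent flows}, University of
Chicago Press, 2005.

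\bibitem[Rat82]{Ratner82}
M.~Ratner, \emph{Rigidity of horocycle flows}, Ann. of Math. \textbf{115}
(1982), 597--614.

\bibitem[Rat83]{Ratner83}
M.~Ratner, \emph{Horocycle flows, joinings and rigidity of products}, Ann. of
Math. \textbf{118} (1983), 277--313.

\bibitem[Rat91]{Ratner91}
M.~Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math.
\textbf{134} (1991), 545--607.

\bibitem[Sch98]{Schmidt}
W.~M. Schmidt, \emph{The distribution of sublattices of $\Z^m$}, Monatsh.
Math. \textbf{125} (1998), 37--81.

\bibitem[Sha96]{Shah}
N.~A. Shah, \emph{Limit distributions of expanding translates of certain
orbits on homogeneous spaces}, Proc. Indian Acad. Sci. Math. Sci.
\textbf{106} (1996), 105--125.

\bibitem[SS19]{SS}
O.~Sargent and U.~Shapira, \emph{Dynamics on the space of $2$-lattices in
$3$-space}, Geom. Funct. Anal. \textbf{29} (2019), 890--948.

\bibitem[Wit85]{Witte}
D.~Witte, \emph{Rigidity of some translations on homogeneous spaces}, Invent.
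Math. \textbf{81} (1985), 1--27.

\bibitem[Yan22]{Yang}
L.~Yang, \emph{Equidistribution of expanding translates of curves in
homogeneous spaces with the action of $(\SO(n,1))^k$}, Acta Math. Sin. (Engl.
Ser.) \textbf{38} (2022), 205--224.

\end{thebibliography}
\end{document}
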